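# Exact Tolls from Near-Linearly Many Equilibrium Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhaskar, Ligett, Schulman and Swamy showed that polynomially many equilibrium queries suffice to find tolls that enforce a target flow in a routing game with unknown latencies. Their tolls are exact for affine latencies and approximate for polynomial ones. We give a deterministic polynomial-time algorithm that finds exact tolls on every multicommodity network with $O(m\log(mR))$ queries, where $m$ is the number of edges and $R$ bounds the magnitude and precision of the data. It needs no parametric form for the latencies, allows interacting edges and linear constraints on tolls, and uses only approximate equilibria. In this generality the bound is optimal up to a constant factor. For single-commodity networks with affine latencies and size parameter $U\ge(2m)^4$, we show that the query complexity is $\Theta(m\log U/\log m)$.

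## 1. Introduction

### The model

We are given a directed graph with $m\ge2$ edges and commodities with rational demands of total $D$. The commodities have distinct source–sink pairs, so there are at most $m^2$ of them. A *flow* distributes each demand over simple paths. We use the same letter for a flow and its vector of edge loads, and write $\mathcal P$ for the polytope of load vectors. Flows are listed with at most $m$ paths per commodity, which is possible for every acyclic flow.

For edge costs $w$, the *excess* of a path is its cost minus the cost of a shortest path with the same ends. Let
$$\operatorname{gap}(g,w)=w\cdot g-\min_{h\in\mathcal P}w\cdot h .$$
This is the flow-weighted sum of the excesses of the paths of $g$.

The latency map $l:\mathcal P\to\mathbb R^m_+$ is continuous and unknown. It is *separable* if $l_e(g)$ depends only on $g_e$. A flow $g$ is an *equilibrium* under tolls $\tau\ge0$ if $\operatorname{gap}(g,l(g)+\tau)=0$. Tolls *enforce* the given rational acyclic target $f^*$ if they make it an equilibrium. For separable, strictly increasing latencies the equilibrium loads are unique.

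An *exact oracle* receives $\tau$ and returns an equilibrium. An *approximate oracle* receives $(\tau,\varepsilon)$ and returns a rational flow $g$ with $\operatorname{gap}(g,l(g)+\tau)\le\varepsilon$, of size polynomial in the sizes of the input and the query. Both oracles are from [1].

Following [1], an instance is *standard of degree $r$* with integer parameter $U$ if:

- each $l_e$ is a polynomial in $g_e$ of degree at most $r$, with positive linear coefficient;
- all coefficients and all loads $f^*_e$ lie in $\{0,1/U,2/U,\dots,U\}$.

### Previous results

The main theorem of Bhaskar, Ligett, Schulman and Swamy [1] finds exact tolls for standard affine instances with polynomially many queries. For higher degrees they enforce $f^*$ to within $\delta$, using a number of queries polynomial in the input size and $\log(1/\delta)$. They also obtain $\tilde O(m)$ queries on series-parallel graphs and $\tilde O(m^2)$ for single-commodity affine instances. Their lower bound is $\Omega(m)$, for deterministic algorithms.

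Roth, Ullman and Wu [2] removed the parametric assumption for *approximate* enforcement by reading each answer as a subgradient. Running an optimal cutting-plane method [3] in their framework takes a number of queries nearly linear in $m$ and logarithmic in $1/\delta$. We regard this consequence as known.

It does not give a near-linear bound for exact enforcement. Multicommodity systems can have exponentially large subdeterminants, so direct rounding loses a factor of at least $m$. General exact methods have a similar loss. Jiang's method for integral minimizers [4] uses $O(m^2\log\log m/\log m+m\log R)$ oracle calls in polynomial time, and reaches $O(m\log(mR))$ calls only in exponential time. The bound of Dadush, Végh and Zambelli [5] is at least quadratic in the dimension.

### New results

Write $c^*=l(f^*)$. Consider the following conditions, for a known integer $R\ge\max(2,D)$.

- **(A1)** Every entry of $c^*$ lies in $\{0,1/R,2/R,\dots,R\}$.
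- **(A2)** $\|l(g)-c^*\|_2^2\le R\,(l(g)-c^*)\cdot(g-f^*)$ for all $g\in\mathcal P$.
- **(A3)** $\|g-f^*\|_2^2\le R\,(l(g)-c^*)\cdot(g-f^*)$ for all $g\in\mathcal P$.

Condition (A2) holds for all separable, nondecreasing, $R$-Lipschitz latencies. It also holds for every $R$-Lipschitz gradient of a convex function on $\mathbb R^m$. Condition (A3) holds for separable latencies with slopes at least $1/R$.

Let $X\subseteq\mathbb R^m_+$ be a rational polyhedron of permitted tolls. It may be given explicitly, or by a separation oracle together with a bound on the size of its inequalities.

**Theorem 1.** *Assume (A1) and (A2), and suppose some vector in $X$ enforces $f^*$. A deterministic polynomial-time algorithm finds a vector in $X$ that enforces $f^*$ exactly, using $O(m\log(mR))$ queries to an approximate oracle. If (A3) also holds, the algorithm can also decide whether such a vector exists.*

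A standard instance of degree $r$ has $D\le mU$ and satisfies (A1)–(A3) with $R=(r+1)^2m^rU^{r+1}$. Hence **$O(rm\log(mU))$ queries give exact tolls on every multicommodity network**. No bound on the size or denominators of the tolls is assumed.

**Theorem 2.** *Let $U\ge m$. A randomized algorithm that, with probability at least $1/2$, finds enforcing tolls for standard affine instances on $m$ parallel links needs at least*
$$(m-1)\frac{\log U}{\log(2m)}-m-1$$
*exact queries in the worst case. For $U\ge(2m)^4$ this is $\Omega(m\log U/\log m)$.*

**Theorem 3.** *For single-commodity standard instances of degree $r$ with unrestricted nonnegative tolls, $O\big(rm(1+\log U/\log m)\big)$ exact queries suffice. The algorithm is deterministic; we do not claim that it runs in polynomial time.*

**Theorem 4.** *Let $m$ be even and let $R\ge(8m)^4$ be a power of two. A deterministic algorithm that handles all instances satisfying (A1)–(A3) needs $\Omega(m\log R)$ exact queries, even with one commodity and $X=\mathbb R_+^m$.*

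For $U\ge(2m)^4$, Theorems 2 and 3 close the single-commodity gap in [1] between $\Omega(m)$ and $\tilde O(m^2)$. In particular, the answer is $\Theta(m)$ when $U$ is also polynomial in $m$.

Theorem 4 shows that Theorem 1 is optimal under its own hypotheses, but its instances are not separable. For multicommodity affine instances a factor $O(\log m)$ remains between our upper and lower bounds.

### The idea behind Theorem 1

As in [1], we guess the latencies and query tolls that would work for the guess. We search only for the $m$ numbers $c^*_e$. Each answer either cuts the search region substantially or exhibits a direction in which it is thin. Such a dichotomy, without restarts, is also used by Jiang [4] and, for submodular minimization, by Ene and Nguyen [6].

The new step is Lemma 5. In the thin case it identifies two paths whose latency difference at $f^*$ can be recovered exactly by rounding one number. This avoids lattice reduction and all dependence on subdeterminants.

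## 2. Two lemmas

### What one query reveals

Let $\hat c\in[0,R]^m$ and $\tau\ge0$ be rational, with $\operatorname{gap}(f^*,\hat c+\tau)=0$. Let $g$ be the answer to $(\tau,\varepsilon)$, and put $z=f^*-g$.

Within each commodity, greedily pair off the path flows of $f^*$ with those of $g$. This gives
$$z=\sum_{j=1}^N\lambda_j\gamma_j,\qquad \gamma_j=\mathbf 1_{P_j}-\mathbf 1_{Q_j},\qquad \lambda_j>0,\qquad N\le2m^3. \tag{1}$$
The paths $P_j$ and $Q_j$ have the same ends. With weights $\lambda_j$, the $P_j$ make up $f^*$ and the $Q_j$ make up $g$.

Let $B$ be $R$ times the least common denominator of the entries of $\tau$. Let $\varphi$ be the minimum of $1$ and the smallest positive path flow of $f^*$. Define the computable threshold
$$\zeta=\frac{\varphi}{16mRB^2}.$$

**Lemma 5.** *Assume (A1) and (A2), and put $\beta=z\cdot(c^*-\hat c)+2\varepsilon$. Then:*

(a) *$\beta\ge0$.*

(b) *$|\gamma_j\cdot(c^*-\hat c)|\le\sqrt{mR\beta}+\beta/\lambda_j$ for every $j$.*

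(c) *If $\beta\le\zeta$, then $\tau$ enforces $f^*$.*

*Proof.* Put $\Delta=c^*-l(g)$, $w=l(g)+\tau$ and $\hat w=\hat c+\tau$, so that $c^*-\hat c=\Delta+w-\hat w$. Let $p_j,q_j\ge0$ be the excesses of $P_j,Q_j$ under $w$, and let $\hat q_j\ge0$ be the excess of $Q_j$ under $\hat w$. Since $P_j$ is shortest under $\hat w$,
$$\gamma_j\cdot(c^*-\hat c)=\gamma_j\cdot\Delta+p_j-q_j+\hat q_j. \tag{2}$$
Multiply by $\lambda_j$ and sum. The oracle guarantees $\sum_j\lambda_jq_j\le\varepsilon$, and (A2) gives $z\cdot\Delta\ge\|\Delta\|_2^2/R$. Therefore
$$\frac{\|\Delta\|_2^2}{R}+\sum_j\lambda_j(p_j+q_j+\hat q_j)\le\beta. \tag{3}$$
This proves (a). Part (b) follows from (2), (3) and $\|\gamma_j\|_2\le\sqrt m$.

For (c), let $P$ be a path of $f^*$ and let $Q$ be any path with the same ends. By (3), the excess of $P$ under $w$ is at most $\beta/\varphi$. Since $c^*+\tau=w+\Delta$,
$$(\mathbf 1_P-\mathbf 1_Q)\cdot(c^*+\tau)\le\frac\beta\varphi+\sqrt{mR\beta}\le\frac1{16B}+\frac1{4B}<\frac1B .$$
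The left side is a multiple of $1/B$ by (A1), so it is at most $0$. ∎

### Shallow cuts

For a convex body $K\subset\mathbb R^m$, let $\mu(K)$ be the largest volume of an ellipsoid inside $K$. We use the following known fact [3, 7]: for an explicit full-dimensional rational polytope $K$, an inscribed ellipsoid of volume at least $0.99\mu(K)$ can be computed in deterministic polynomial time.

The next lemma is a shallow-cut form of the inequality of Tarasov, Khachiyan and Erlikh [3]. We include a proof.

**Lemma 6.** *Let $x$ be the centre of an ellipsoid in $K$ of volume at least $0.99\mu(K)$. Let $u\ne0$ and $a\ge0$, and suppose some $y_0\in K$ has $u\cdot(y_0-x)\ge100ma$. Then $K'=\{y\in K:u\cdot(y-x)\ge-a\}$ satisfies $\mu(K')\le0.97\mu(K)$.*

*Proof.* First let $a=0$. Change coordinates so that the given ellipsoid is the unit ball $\mathbb B$, and measure volume in units of $\operatorname{vol}\mathbb B$. Then $\mu(K)\le1/0.99$.

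Let $b+M\mathbb B\subseteq K'$, where $M$ is symmetric positive definite with least eigenvalue $\nu$. The origin is not interior to this ellipsoid, so $\|M^{-1}b\|_2\ge1$. Hence $b^\top M^{-1}b\ge\nu$.

For a vector $v$, put $p=\|v\|_2$, $q=\|Mv\|_2$ and $s=b\cdot v$. The support function of $K-b/2$ at $v$ is at least
$$\max(p-s/2,\;q+s/2)=\tfrac12(p+q)+\tfrac12|s+q-p|.$$
The square of this quantity is at least
$$pq+\tfrac14\big((p-q)^2+(s+q-p)^2\big)\ge v^\top Mv+s^2/8.$$
So $K$ contains a translate of $(M+bb^\top/8)^{1/2}\mathbb B$. By convexity, $K$ also contains $b/2+\frac12(I+M)\mathbb B$. Taking determinants,
$$\mu(K)^2\ge\det M\cdot\max\Big(1+\frac\nu8,\ \frac{(1+\nu)^2}{4\nu}\Big)\ge\frac{17}{16}\det M .$$
The last step uses the first term if $\nu\ge1/2$ and the second otherwise. Thus $\mu(K')\le\frac{16}{17\cdot0.99}\mu(K)$.

For general $a$, let $t=1/(100m)$. The set $(1-t)K'+ty_0$ lies in $\{y\in K:u\cdot(y-x)\ge0\}$, and $(1-t)^m\ge0.99$. The claim follows because $16/(17\cdot0.99^2)<0.97$. ∎

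## 3. Proof of Theorem 1

Set
$$\eta=\frac1{32m^4R^4},\qquad\rho=\frac{\eta}{1000m}.$$
We maintain a polytope $K$, initially $[-1,R+1]^m$, and an affine subspace $W$, initially $\mathbb R^m$. Let $\Pi$ be the orthogonal projection onto the direction space of $W$, and let
$$Z=\{c\in W\cap[0,R]^m:\ \operatorname{gap}(f^*,c+\tau)=0\text{ for some }\tau\in X\}.$$

Each round proceeds as follows.

1. Compute the centre $x$ of an ellipsoid in $K$ of volume at least $0.99\mu(K)$. Round it to $\bar x\in\rho\mathbb Z^m$ with $\|\bar x-x\|_\infty\le\rho$.

2. If $\bar x\notin Z+[-2\rho,2\rho]^m$, find $u$ with $\|u\|_1=1$ and $u\cdot(c-\bar x)\ge2\rho$ for all $c\in Z$. Add the constraint $u\cdot(y-\bar x)\ge\rho$ to $K$ and end the round.

3. Otherwise find $\hat c\in Z$ with $\|\hat c-\bar x\|_\infty\le2\rho$, and a corresponding $\tau\in X$. Query $\tau$ with $\varepsilon=\rho\zeta/(4R)$. Form the decomposition (1) and put $\sigma=\|\Pi z\|_1$. If $\sigma\le\zeta/(2R)$, **output $\tau$**. Otherwise put $u=\Pi z/\sigma$.

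4. If $\max_{y\in K}u\cdot(y-\hat c)>\eta$, add the constraint $u\cdot(y-\hat c)\ge-2\rho$ to $K$ and end the round.

5. Otherwise, among the indices with $\Pi\gamma_j\neq0$, choose one with the largest $\lambda_j$. Let $b$ be the multiple of $1/R$ nearest to $\gamma_j\cdot\hat c$. Add the equation $\gamma_j\cdot c=b$ to $W$.

### Correctness

We claim that throughout the algorithm
$$c^*\in W\qquad\text{and}\qquad c^*+[-\rho,\rho]^m\subseteq K. \tag{4}$$
This holds initially. Suppose it holds at the start of a round. Since some vector in $X$ enforces $f^*$, we have $c^*\in Z$. Hence Step 2 preserves (4).

In Step 3 both $c^*$ and $\hat c$ lie in $W$, so
$$\beta=\Pi z\cdot(c^*-\hat c)+2\varepsilon .$$
If the algorithm stops, then $\beta\le\sigma R+2\varepsilon\le\zeta$, and the output is correct by Lemma 5(c).

Otherwise $2\varepsilon\le\rho\sigma$, and Lemma 5(a) gives $u\cdot(c^*-\hat c)\ge-\rho$. As $\|u\|_1=1$, Step 4 preserves (4).

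In Step 5, $c^*\in K$ gives $\beta\le(\eta+\rho)\sigma\le2\eta\sigma$. We bound $\sigma$ in two ways. First,
$$\sigma\le\sqrt m\,\|z\|_2\le mD\le mR.$$
Second, apply $\Pi$ to (1) and use $\|\Pi\gamma_i\|_1\le m$. For the chosen index $j$ this gives $\sigma\le2m^4\lambda_j$. Lemma 5(b) now yields
$$|\gamma_j\cdot(c^*-\hat c)|\le mR\sqrt{2\eta}+4m^4\eta=\frac1{4mR}+\frac1{8R^4}<\frac1{2R}.$$
By (A1), $\gamma_j\cdot c^*$ is a multiple of $1/R$, so it equals $b$. This proves (4).

### Number of rounds

Step 5 lowers $\dim W$, so it occurs at most $m$ times.

The constraint added in Step 2 implies $u\cdot(y-x)\ge0$. In Step 4 we have $\|\hat c-x\|_\infty\le3\rho$. So the added constraint implies $u\cdot(y-x)\ge-5\rho$, while some $y_0\in K$ has
$$u\cdot(y_0-x)\ge\eta-3\rho\ge500m\rho.$$
By Lemma 6, either kind of cut multiplies $\mu(K)$ by at most $0.97$.

Initially $\mu(K)\le(R+2)^m$. By (4), $K$ always contains a ball of radius $\rho$, so $\mu(K)\ge(2\rho/\sqrt m)^m$. There are therefore $O(m\log(mR))$ rounds, each with at most one query.

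### Running time

The condition $\operatorname{gap}(f^*,c+\tau)=0$ says that each commodity has node potentials $\pi$ with $\pi_{v'}-\pi_v\le c_e+\tau_e$ on every edge $e=(v,v')$, with equality on the edges it uses in $f^*$. So $Z$ is a projection of a rational polyhedron. The separation and feasibility problems in Steps 2 and 3 are thus solvable in polynomial time [8]. Step 4 is a linear program.

Bit lengths do not accumulate. The point $\bar x$ lies on a fixed bounded grid. The equations of $W$ have coefficients in $\{0,\pm1\}$ and right sides that are multiples of $1/R$ of magnitude at most $mR$. The objects $\hat c,\tau,\varepsilon,g,u$ are obtained from these data and the input alone. Their sizes therefore obey one polynomial bound in all rounds.

### Deciding feasibility under (A3)

Run the same algorithm. Report infeasibility if $Z$ becomes empty, if $K$ no longer contains a translate of $[-\rho,\rho]^m$, or if the bound on the number of rounds is exceeded. None of these happens on a feasible instance.

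If the algorithm produces $\tau$, query it once more with $\varepsilon'=\zeta^2/(4mR^3)$, and let $z=f^*-g$ for the new answer $g$. Accept $\tau$ if $R\|z\|_1+2\varepsilon'\le\zeta$, and report infeasibility otherwise.

An accepted $\tau$ enforces $f^*$ by Lemma 5(c), which does not depend on (4). Conversely, on a feasible instance $\tau$ enforces $f^*$, so $z\cdot(c^*+\tau)\le0$. The oracle guarantees $z\cdot(l(g)+\tau)\ge-\varepsilon'$. By (A3), $\|z\|_2^2\le R\varepsilon'$. Hence $R\|z\|_1\le\zeta/2$ and $\tau$ is accepted. ∎

## 4. Proof of Theorem 2

Take $D=m/U$, $f^*_e=1/U$ and $l_e(x)=x/U+b_e$, where $b$ is uniform in $\{0,\dots,U-1\}^m$. Tolls $\tau$ enforce $f^*$ exactly when $b+\tau$ is a constant vector. So every instance is feasible, and any fixed output is correct for at most $U$ choices of $b$.

Fix a deterministic algorithm making at most $T$ queries. We count its possible transcripts. On a used link the congestion term $g_e/U$ lies in $(0,1/2]$. So if links $e$ and $e'$ are both used, then $b_e-b_{e'}$ is the unique integer nearest to $\tau_{e'}-\tau_e$.

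Maintain a partition of the links, initially into singletons. After each query, list one used link from each block that contains a used link, and merge those blocks.

By induction, these lists determine the transcript and all differences of $b$ within blocks. Indeed, the earlier lists determine the next query $\tau$. Then $\tau$ and the new list determine all differences within the merged block. The answer is supported on that block, so it is the unique equilibrium of the game restricted to the block. That equilibrium depends only on $\tau$ and those differences.

A list of length $j$ reduces the number of blocks by $j-1$, so the lists have total length at most $T+m-1$. Marking the last entry of each list encodes them as one word over $2m$ symbols. There are thus at most $(2m)^{T+m}$ transcripts, and the success probability is at most
$$(2m)^{T+m}\,U^{1-m}.$$
By averaging, the same bound holds for randomized algorithms. Requiring it to be at least $1/2$ gives the stated inequality.

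If $U\ge(2m)^4$, then $m+1\le3(m-1)$ shows that the bound is at least $(m-1)\log U/(4\log(2m))$. ∎

## 5. Proof of Theorem 3

A halving argument gains one bit per query. We show that one can gain $\Omega(\log m)$ bits per query, or else a new linear equation. A logarithmic saving of this kind was obtained by Zhang and Conitzer [9] for learning the values of a single buyer.

### Setup

Restrict the graph to the support of $f^*$, which is acyclic, and let $\mathcal P$ be its flow polytope. The vertices of $\mathcal P$ are the vectors $D\mathbf 1_P$ for source–sink paths $P$. Its faces are obtained by setting some edge loads to zero.

Let $V$ be the finite set of coefficient vectors $\theta$ consistent with the answers so far. Initially
$$|V|\le(U^2+1)^{(r+1)m},\qquad\dim V\le(r+1)m,$$
where $\dim$ denotes affine dimension. The potential $\Phi_\theta(g)=\sum_e\int_0^{g_e}l_{\theta,e}$ is linear in $\theta$ and strictly convex on $\mathcal P$. For a face $F$ and a vector $t$ of arbitrary signs, let
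$$g_\theta(F,t)=\arg\min_{g\in F}\big(\Phi_\theta(g)+t\cdot g\big).$$
This point depends continuously on $t$.

One query reveals $g_\theta(F,t)$ for the true $\theta$. Number the nodes topologically, and add to $t$ on each edge a large fixed multiple of the difference between the numbers of its head and tail. This makes the tolls nonnegative and adds the same amount to every source–sink path. Then put prohibitive tolls on all edges of the original graph that are unused in $F$.

Call a face $F$ *known* if $\Phi_\theta-\Phi_{\theta'}$ is constant on $F$ for all $\theta,\theta'\in V$. This property depends only on the affine hull of $V$.

**Lemma 7.** *Suppose $F$ is not known, and $g_\theta(F,t)\in\operatorname{relint}F$ for all $\theta\in V$. Then one query lowers $\dim V$.*

*Proof.* Let $\Pi_F$ be the orthogonal projection onto the direction space of $F$. Choose $\theta',\theta''\in V$ with $\Phi_{\theta'}-\Phi_{\theta''}$ nonconstant on $F$. The set
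$$S=\{g\in\operatorname{aff}F:\ \Pi_Fl_{\theta'}(g)=\Pi_Fl_{\theta''}(g)\}$$
is a proper algebraic subset of $\operatorname{aff}F$, so it has measure zero there. For each $\theta\in V$, the set $-\Pi_Fl_\theta(S)$ therefore has measure zero in the direction space.

Choose $t'$ with $\Pi_Ft'$ outside these finitely many sets, and so close to $t$ that all $g_\theta(F,t')$ remain in $\operatorname{relint}F$. Query $(F,t')$ and let $g$ be the answer. Every surviving $\theta$ satisfies
$$\Pi_Fl_\theta(g)=-\Pi_Ft',$$
which is an affine condition on $\theta$. By the choice of $t'$ we have $g\notin S$, so $\theta'$ and $\theta''$ cannot both satisfy it. ∎

We adopt the following rule. Whenever an answer lies in the relative interior of a face $F$ that was not known before the query, we apply Lemma 7 until $F$ is known. The lemma applies because all surviving $\theta$ give that same answer.

Call the triggering query and all queries made by Lemma 7 *algebraic*. Making a face known lowers $\dim V$, as does each use of Lemma 7. So there are at most $2(r+1)m$ algebraic queries in total.

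### A query that splits the candidates many ways

Put $a_{\theta,e}=D^{-1}\int_0^Dl_{\theta,e}$. At a vertex $v$ of $\mathcal P$ every load is $0$ or $D$, so
$$\Phi_\theta(v)=a_\theta\cdot v. \tag{5}$$
This is the essential use of having a single commodity.

Regard the differences $a_\theta-a_{\theta'}$, for $\theta,\theta'\in V$, as linear functionals on the direction space of $\mathcal P$. Let $\kappa$ be the dimension of their span. It never increases as $V$ shrinks.

**Lemma 8.** *If $\kappa\ge1$, there is a query for which every answer lying in a known face leaves at most $|V|/(\kappa+1)$ candidates.*

*Proof.* Take $\kappa$ differences that form a basis of the span, and make them the rows of a matrix $A$. Then $A\mathcal P$ has nonempty interior in $\mathbb R^\kappa$. By (5), the map $g\mapsto Ag$ is constant on each known face. Its value there belongs to the finite set $Y$ of images of vertices.

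For $s\in\mathbb R^\kappa$ write $g_\theta(s)=g_\theta(\mathcal P,-A^\top s)$. For $y\in Y$, let $C_y$ be the set of $s$ for which more than $|V|/(\kappa+1)$ candidates satisfy $Ag_\theta(s)=y$. Each $C_y$ is closed, and each $s$ lies in at most $\kappa$ of these sets. Any $s$ outside their union proves the lemma. Suppose instead that they cover $\mathbb R^\kappa$.

Choose $y_0$ in the interior of $A\mathcal P$ and outside the convex hull of every set of at most $\kappa$ points of $Y$. Define
$$\Gamma(s)=\operatorname{conv}\{y-y_0:\ y\in Y,\ s\in C_y\}.$$
This correspondence has a closed graph and nonempty convex values, none of which contains $0$.

By optimality of $g_\theta(s)$, the number $s\cdot Ag_\theta(s)$ is within a constant, independent of $s$ and $\theta$, of $\max_{g\in\mathcal P}s\cdot Ag$. Since $y_0$ is interior, there is a large ball $\mathbb B$ centred at $0$ such that
$$s\cdot p>0\qquad\text{for all }s\in\partial\mathbb B\text{ and }p\in\Gamma(s). \tag{6}$$

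Apply Kakutani's fixed-point theorem on $\mathbb B\times(A\mathcal P-y_0)$ to
$$(s,p)\mapsto\Big(\arg\min_{s'\in\mathbb B}s'\cdot p\Big)\times\Gamma(s).$$
At a fixed point, $p\in\Gamma(s)$ is nonzero and $s$ minimizes $s'\cdot p$ over $\mathbb B$. Thus $s\in\partial\mathbb B$ and $s\cdot p<0$, contradicting (6). ∎

### The algorithm

**Phase 1: while $\kappa\ge\sqrt m$.** Make the query of Lemma 8. Each non-algebraic query divides $|V|$ by at least $\sqrt m$. There are at most $2(r+1)m\log(U^2+1)/\log m$ such queries.

**Phase 2: while $1\le\kappa<\sqrt m$.** The one-dimensional faces of $\mathcal P$ span its direction space. So there is a face $[v,v']$ for which $\Phi_\theta(v')-\Phi_\theta(v)$ is not constant on $V$.

This difference is determined by $r+1$ signed sums of coefficients, one for each degree. It therefore takes at most $(2mU^2+1)^{r+1}$ values. Query the face with $-t\cdot(v'-v)$ equal to a median of the remaining values. An answer $v$ or $v'$ halves their number. Any other answer makes the face known through algebraic queries.

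Repeat until the difference is determined, at which point $\kappa$ has dropped. The whole phase uses $O(\sqrt m\,r\log(mU))$ non-algebraic queries.

**Phase 3: $\kappa=0$.** While $\mathcal P$ is not known, choose a minimal face $F$ that is not known. All its proper faces are known. By (5), each $\Phi_\theta-\Phi_{\theta'}$ takes the same value at all vertices. Hence the functions $\Phi_\theta$ agree on the relative boundary $\partial F$ up to additive constants.

Let $\psi_\theta$ be the convex envelope on $F$ of $\Phi_\theta|_{\partial F}$. These envelopes also differ only by constants. Fix $x\in\operatorname{relint}F$ and a common subgradient $-t$ of the envelopes at $x$. The value $\psi_\theta(x)$ is attained by a convex combination of boundary points, so strict convexity gives $\psi_\theta(x)>\Phi_\theta(x)$. For every $y\in\partial F$,
$$\Phi_\theta(y)+t\cdot y\ \ge\ \psi_\theta(x)+t\cdot x\ >\ \Phi_\theta(x)+t\cdot x .$$
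So $g_\theta(F,t)\in\operatorname{relint}F$ for every $\theta\in V$, and we apply Lemma 7. All queries in this phase are algebraic.

Once $\mathcal P$ is known, pick any $\theta\in V$ and put $t=-l_\theta(f^*)$. Then $f^*$ minimizes $\Phi_\theta(g)+t\cdot g$ on $\mathcal P$. The true potential differs from $\Phi_\theta$ by a constant on $\mathcal P$, so the nonnegative tolls that implement $(\mathcal P,t)$ enforce $f^*$.

The total number of queries is $O(rm(1+\log U/\log m))$. ∎

## 6. Proof of Theorem 4

We adapt the resisting oracle of Nemirovski and Yudin [10], with local smoothing in the spirit of Guzmán and Nemirovski [11].

Let $m=2n$, and let $J$ be the largest integer with $8n^2\,64^J\le R$. Then $J\ge1$ and $J=\Omega(\log R)$. We show that $nJ$ queries are necessary. Put
$$\omega_j=4^{-j},\qquad\alpha_j=64^{-j}/4,\qquad\delta=\alpha_J/n .$$
For $j<J$ we have $\delta\le\omega_j/(256n)$.

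### The instances

Place $n$ pairs of parallel edges in series, with demand $2$. In pair $i$ the upper and lower edges have loads $1+x_i$ and $1-x_i$, where $x\in[-1,1]^n$. The target is $x=0$.

Let $H$ be a maximum of finitely many affine functions on $\mathbb R^n$, called *pieces*. Define
$$\Phi=\big(H+\tfrac\delta2\|\cdot\|_2^2\big)^*+\tfrac\delta2\|\cdot\|_2^2,$$
where the star denotes convex conjugation. This function is $\delta$-strongly convex and has a $(\delta+1/\delta)$-Lipschitz gradient. Give upper edge $i$ the latency $R-1+\partial_i\Phi(x)$, and give every lower edge the latency $R-1$.

Let $t_i$ be the lower toll minus the upper toll in pair $i$. The unique equilibrium minimizes $\Phi(x)-t\cdot x$ over the cube. It is characterized by the existence of $y$ with
$$x\in\partial H(y)+\delta y,\qquad t-y-\delta x\in N(x), \tag{7}$$
where $N(x)$ is the normal cone of the cube at $x$.

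### The adversary

Start with $H(y)=(\|y\|_\infty-1)/2$ and $p^0=0$. To *add* a function means to replace $H$ by its maximum with that function. For each level $j=0,\dots,J-1$, do the following.

1. Add $\alpha_j(\|y-p^j\|_\infty-\omega_j)$.

2. For $s=1,\dots,n$, receive a query $t$. Among the coordinates not yet chosen at this level, choose $i$ maximizing $|t_i-p^j_i|$. Let $\sigma_i\in\{\pm1\}$ be the sign of $t_i-p^j_i$, arbitrary if this is zero. Add
$$\alpha_j\Big(\sigma_i(y_i-p^j_i)+\frac{\omega_j}8-\frac{s\,\omega_j}{16n}\Big),$$
and answer according to the current $H$.

3. Put $p^{j+1}=p^j-\omega_j\sigma/2$.

Finally put $p=p^J$ and add $-\delta\,p\cdot(y-p)$. For $j'\ge j$ we have $\|p^{j'}-p^j\|_\infty\le2\omega_j/3$.

### The answers remain valid

Consider an answer $x$ given at level $j$, with witness $y$ in (7). It suffices to show that no later piece exceeds the then-current value $H(y)$ at $y$. In that case $\partial H(y)$ can only grow, so (7) persists.

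Suppose $x$ is on the boundary of the cube. All pieces have gradients of sup-norm at most $1/2$, so (7) gives $\|y\|_\infty\ge1/(2\delta)\ge3$. Every added piece is then at most
$$(\|y\|_\infty+1)/4\le(\|y\|_\infty-1)/2\le H(y).$$

Suppose $x$ is interior, so that $\|y-t\|_\infty\le\delta$. By the choice of $i$ and the inequality $2\delta\le\omega_j/(16n)$, the piece just added is at least as large at $y$ as every later piece of level $j$. Its value is at least $\alpha_j(\omega_j/16-\delta)\ge\alpha_j\omega_j/20$. With $d=\|y-p^j\|_\infty$, this gives
$$H(y)\ge\alpha_j\max(\omega_j/20,\ d-\omega_j)\ge\alpha_j(d+\omega_j)/60 .$$
Every piece from a later level, and the final piece, is at most $\alpha_{j+1}(d+\omega_j)=\alpha_j(d+\omega_j)/64$ at $y$. So all answers are valid for the final instance.

### Conclusion

At $y=p$, every piece except the final one is negative. This follows from $\|p-p^j\|_\infty\le2\omega_j/3$ and, for the signs chosen at level $j$, from $\sigma_i(p_i-p^j_i)\le-\omega_j/3$. Thus $0\in\partial H(p)+\delta p$, which means $\nabla\Phi(0)=p$. The target is therefore enforced exactly when $t=p$.

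The final instance satisfies the hypotheses:

- The entries of $p$ are multiples of $1/R$ in $(-1,1)$, which gives (A1).
- The bounds $\delta+1/\delta\le R$ and $\delta\ge2/R$ give (A2) and (A3).
- On the cube, $|\partial_i\Phi|\le1+(\delta+1/\delta)\sqrt n\le R-1$, so the latencies are nonnegative.

If an algorithm stops before making $nJ$ queries, complete the construction with dummy queries. The last sign can be chosen either way. This gives two instances that agree with all the answers and have different vectors $p$, so the output is wrong for at least one of them. ∎
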